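# Continuous Symmetry Breaking in Two-dimensional Dipolar Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Rydberg arrays realize the dipolar XY model with either sign of the coupling. Arrays of up to 100 atoms have shown signatures of long-range order in the ferromagnet, whereas the antiferromagnetic correlations decay to zero [1]. The antiferromagnet is frustrated, and the case for order in its ground state has rested on approximations and finite-size numerics. Here we prove continuous symmetry breaking in the thermodynamic limit for two dipolar antiferromagnets, keeping the entire $1/r^3$ tail. The first uses the spin-1/2 encoding of Ref. [1], with the magnetic field turned into the plane of a 3:2 rectangular array. The second has the original square lattice and isotropic couplings, with any spin $S\geq 3/2$. In both cases we bound the ordered moment explicitly and show that it survives a nonzero staggered light-shift. The original square array with $S=1/2$ or $S=1$ remains open.**

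In two dimensions, a dipolar tail protects ferromagnetic order against thermal fluctuations. An antiferromagnet is expected to receive no such protection [2,3], so the question is whether its ground state is ordered. Chen *et al.* argued that it is, from density matrix renormalization group calculations on clusters of up to $10\times10$ sites [1]. Later numerical work has addressed finite temperature [4], other lattices [5] and tensor-network descriptions of the experiment [6].

Proofs of such order rest on reflection positivity and infrared bounds [7–10]. They cover the nearest-neighbour XY model at every spin [10], and a computer-assisted version recently settled the nearest-neighbour spin-1/2 Heisenberg antiferromagnet [11]. The long-range theorem of Björnberg and Ueltschi assumes unfrustrated couplings and is stated to give order at large spin in three or more dimensions [12]. Reflection positivity itself is compatible with frustration [13,14], and it has been used to prove order for classical dipoles [15]. We know of no earlier proof of continuous symmetry breaking for a frustrated spin-1/2 dipolar magnet.

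We place spins $S$ on a periodic array of $N=2L\times2L$ sites $i=(i_1,i_2)$, with Hamiltonian

$$
H=-J\sum_{i,j}v_N(i-j)\,(S^x_iS^x_j+S^y_iS^y_j)-\frac{\hbar\delta}{2}\sum_i(-1)^{i_1+i_2}S^z_i . \tag{1}
$$

Here $J>0$, and $v_N$ is the coupling $v$ summed over periodic images, with $v(0)=0$. For $S=1/2$, $J$ and $\delta$ are normalized as in Ref. [1]. The light-shift used there differs from the last term by a constant and a multiple of the conserved magnetization $M^z$.

Dipolar exchange varies as $(1-3\cos^2\theta)/R^3$, where $R$ is the bond length and $\theta$ is the angle between the bond and the magnetic field [16]. We consider two geometries, each with a sign pattern $\eta_i$.

*Stripe array.* The field lies along the first lattice axis. The spacings are $b=3/2$ along the field and $1$ across it, so

$$
v(r)=\frac{r_2^2-2b^2r_1^2}{(b^2r_1^2+r_2^2)^{5/2}},\qquad \eta_i=(-1)^{i_1}. \tag{2}
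$$

Spins prefer to be parallel within a column and antiparallel between neighbouring columns.

*Square array.* This is the antiferromagnet of Ref. [1]:

$$
v(r)=-|r|^{-3},\qquad \eta_i=(-1)^{i_1+i_2}. \tag{3}
$$

Both models are frustrated, because any three sites along the first axis are coupled antiferromagnetically to one another. The ordered moment $m$ is defined by

$$
m^2=\frac1{N^2}\sum_{i,j}\eta_i\eta_j\,\langle S^x_iS^x_j+S^y_iS^y_j\rangle .
$$

**Theorem 1.** *For the stripe array with $S=1/2$, every sequence of ground states satisfies*

$$
\liminf_{N\to\infty}m^2\;\geq\;0.013-0.05\,\frac{\hbar|\delta|}{J}.
$$

**Theorem 2.** *For the square array, every sequence of ground states satisfies*

$$
\liminf_{N\to\infty}m^2\;\geq\;S^2-1.1\,S-0.55-0.31\,S\,\frac{\hbar|\delta|}{J}.
$$

*Both bounds also hold for Gibbs states at temperatures $T_N$ with $T_N\ln N\to0$.*

Theorem 1 gives order for $\hbar|\delta|<0.26\,J$. At $\delta=0$ it corresponds to $m_{\rm eff}=2m>0.22$ in the normalization of Ref. [1]. Theorem 2 gives Néel order at small $\delta$ for every $S\geq3/2$, and $m/S\to1$ as $S\to\infty$ at fixed $\delta$. In both arrays a ground state lies in the sector $M^z=0$ (Methods B1). The state targeted by the adiabatic ramp of Ref. [1] is therefore covered by the theorems.

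The proof follows the strategy of Kennedy, Lieb and Shastry [9,10]. An infrared bound limits the weight that modes of nonzero momentum can carry, and a sum rule forces the remainder into a Bragg peak. Frustration creates two difficulties. It softens the spin waves, and it brings $S^z$ correlations at all distances into the infrared bound. We control these correlations by combining a positivity condition at two momenta (Methods B3), and we reduce the softening by the choice of geometry.

The role of the geometry can be seen from the ratio of the mean field to the geometric mean of the two classical stiffnesses. This ratio is $4$ for the nearest-neighbour model and about $6.6$ for the square array. For the stripe array it is about $4.3$, which is small enough for the argument to work at $S=1/2$.

*Outlook* – The main remaining question is the square array at $S=1/2$, for which our estimates are insufficient. The higher-moment inequalities of Ref. [11] are a natural next step, and the infrared bound below holds for every $S$. Our results concern equilibrium on periodic arrays, so they do not determine the required ramp time or the effect of vacancies. They do identify a geometry, accessible with the same Rydberg levels, in which antiferromagnetic ground-state order is guaranteed.

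## Methods

We set $2J=k_B=1$ and $\Delta=\hbar\delta/4J$. Rotating the spins with $\eta_i=-1$ by $\pi$ about $z$ replaces $v(r)$ by $w(r)=\eta_rv(r)$ and makes the order uniform. Define

$$
\hat w(k)=\sum_r w(r)\cos(k\cdot r),\qquad w_0=\hat w(0),\qquad E(k)=w_0-\hat w(k),
$$

and write $u_a=1-\cos k_a$ and $Q=(\pi,\pi)$. The symbol $\int_k$ denotes the average over the Brillouin zone. All numerical constants below are values of explicit convergent series or elementary integrals.

### A. Structure of the couplings

#### 1. Fourier series

In the stripe array, $v=-\partial_X^2(X^2+Y^2)^{-1/2}$ at $(X,Y)=(br_1,r_2)$. The Fourier transform of $(X^2+Y^2)^{-1/2}$ in $Y$ is $2K_0(|qX|)$, where $K_\nu$ is the modified Bessel function. Poisson summation along columns gives

$$
\hat w(k)=2\sum_{n\ge1}\frac{\cos nk_2}{n^3}+\sum_{n\ge1}(-1)^{n-1}\rho_n(k_2)\cos nk_1, \tag{4}
$$

$$
\rho_n(k_2)=\frac{16}{9n^2}\sum_{j\in\mathbb Z}\Phi(bn|k_2+2\pi j|),\qquad \Phi(t)=t^2K_0(t)+tK_1(t),
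$$

with $\Phi(0)=1$. Summation along rows gives

$$
\hat w(k)=\frac{32}{27}\sum_{n\ge1}(-1)^{n-1}\frac{\cos nk_1}{n^3}+\sum_{n\ge1}\alpha_n(k_1)\cos nk_2, \tag{5}
$$

$$
\alpha_n(k_1)=\frac83\sum_{j\in\mathbb Z}q_j^2K_0(n|q_j|),\qquad q_j=\frac{k_1+\pi+2\pi j}{b}.
$$

We also use the representations

$$
K_0(qX)=\int_q^\infty\frac{e^{-tX}\,dt}{\sqrt{t^2-q^2}},\qquad 
\frac{\Phi(qX)}{X^2}=\int_q^\infty\frac{t^2e^{-tX}\,dt}{\sqrt{t^2-q^2}}. \tag{6}
$$

For the square array, the Fourier transform of $(n^2+Y^2)^{-3/2}$ in $Y$ is $2\int_{|q|}^\infty\sqrt{t^2-q^2}\,e^{-tn}dt$.

#### 2. Positivity and monotonicity

These formulas give both arrays the following property. Fix an axis, and Fourier transform $w$ in the transverse direction at momentum $q$. At distance $n\geq1$ along the axis, the result has the form

$$
\int\lambda^{n-1}\,d\mu_q(\lambda),\qquad \mu_q\geq0. \tag{7}
$$

The measure is supported on $0<\lambda<1$ for the second axis of the stripe array, and on $-1<\lambda<0$ in the other cases. This has two consequences.

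First, cut the torus into halves by mirror lines that pass between sites. Consider the coupling between a site at depth $a$ in one half and a site at depth $a'$ in the other, with $1\le a,a'\le L$. After summing over images, its transverse Fourier transform is

$$
\int\frac{\lambda^{a-1}\lambda^{a'-1}+\lambda^{L-a}\lambda^{L-a'}}{1-\lambda^{2L}}\,d\mu_q(\lambda).
$$

The matrix of couplings across the cut is therefore positive semidefinite, as in Ref. [13].

Second, we have

$$
\sum_{n\ge1}\lambda^{n-1}\cos nk=\frac{\cos k-\lambda}{1-2\lambda\cos k+\lambda^2}.
$$

As a function of $\cos k$, this is increasing, convex for $\lambda>0$ and concave for $\lambda<0$. Hence $E$ increases with $|k_1|$ and with $|k_2|$, and $E(k)>0$ for $k\neq0$. In the stripe array, $\hat w$ is concave in $\cos k_1$ and $E$ is concave in $u_2$.

### B. Infrared bound

#### 1. Reflection inequality

We reproduce the argument of Refs. [7,9], treating the staggered field as in Ref. [17]. Let $D$ be the convolution matrix with symbol $E(k)$. For a real function $f$ on the sites, put

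$$
H(f)=H-f\cdot DS^x+\tfrac12 f\cdot Df,
$$

and let $\mathcal E(f)$ be its lowest eigenvalue. The operator $H(f)$ depends on $f$ only through the term $\frac12(S^x-f)\cdot D(S^x-f)$.

Choose a basis in which $S^x$ and $S^y$ are real and $S^z$ is imaginary. A mirror reflection reverses the staggered field, and complex conjugation reverses it again. By Sec. A2, $H(f)$ then takes the form

$$
A\otimes1+1\otimes\bar B-\sum_\ell X_\ell\otimes\bar Y_\ell .
$$

All these matrices are Hermitian. The pair $(A,X_\ell)$ depends only on $f$ in the left half, and $(B,Y_\ell)$ is the same function of the mirror image of $f$ in the right half.

Write a normalized state as a matrix $\Psi$, on which this operator acts as $A\Psi+\Psi B-\sum_\ell X_\ell\Psi Y_\ell$. Set $\Psi_L=(\Psi\Psi^\dagger)^{1/2}$ and $\Psi_R=(\Psi^\dagger\Psi)^{1/2}$. The singular value decomposition and the Cauchy–Schwarz inequality give

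$$
2\,{\rm Tr}\,\Psi^\dagger X\Psi Y\leq{\rm Tr}\,\Psi_LX\Psi_LX+{\rm Tr}\,\Psi_RY\Psi_RY .
$$

Using $\Psi_L$ and $\Psi_R$ as trial states, we obtain

$$
2\mathcal E(f)\geq\mathcal E(f^L)+\mathcal E(f^R), \tag{8}
$$

where $f^L$ and $f^R$ are the mirror-symmetric extensions of the two halves of $f$.

The function $\mathcal E$ is unchanged by adding a constant to $f$ and grows quadratically in all other directions, so it has a minimum. Choose a minimizer with the fewest nearest-neighbour bonds across which $f$ changes. If there is such a bond, reflect through it. By Eq. (8), both $f^L$ and $f^R$ are minimizers, and one of them has fewer such bonds. This is a contradiction, so the minimizer is constant and

$$
\mathcal E(f)\geq\mathcal E(0). \tag{9}
$$

At $f=0$, the same inequality shows that $\Psi_L$ is a ground state whenever $\Psi$ is. Since ${\rm Tr}\,\Psi_L>0$, it overlaps the identity matrix, which has $M^z=0$. Thus this sector contains a ground state.

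#### 2. Structure factor

Average a given ground state over rotations about $z$ and over translations. Odd translations are combined with a global $\pi$-rotation about $x$, so that they preserve $H$. This averaging leaves $m^2$ unchanged.

Let $g(k)$ and $g^z(k)$ be the Fourier transforms of $\langle S^x_0S^x_r\rangle=\langle S^y_0S^y_r\rangle$ and $\langle S^z_0S^z_r\rangle$. Both are nonnegative, and $g(0)=Nm^2/2$. Define

$$
e=-\frac{\langle H\rangle}{N},\qquad s=\langle(S^x_0)^2\rangle,\qquad \sigma=\langle(S^z_0)^2\rangle=S(S+1)-2s .
$$

A product state polarized along $x$ gives $e\geq w_0S^2/2-o(1)$.

Let $F=\sum_if_iS^x_i$, where $f_i\propto\cos(k\cdot i)$ has unit norm. Then $\langle F^2\rangle=g(k)$. The commutation relations give

$$
c(k):=\langle[F,[H,F]]\rangle=e-\frac1N\sum_q\hat w(k-q)\,g^z(q). \tag{10}
$$

Moreover, $c(k)=2\langle F(H-\mathcal E(0))F\rangle\geq0$.

Apply Eq. (9) to multiples of $f$ and optimize the multiple. Every state then obeys $\langle H\rangle-\mathcal E(0)\geq\frac12E(k)\langle F\rangle^2$. Take the state obtained by applying $1+tF$ to the averaged ground state. To leading order in $t$, its excess energy is $t^2c(k)/2$ and its value of $\langle F\rangle$ is $2t\,g(k)$. Hence

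$$
g(k)\leq\frac12\sqrt{\frac{c(k)}{E(k)}},\qquad k\neq0. \tag{11}
$$

#### 3. Sum rule

Suppose that $\kappa\geq0$ and $\nu$ satisfy

$$
\hat w(q)+\kappa\,\hat w(q+Q)\geq-\nu\quad\text{for all }q. \tag{12}
$$

Since $c(k+Q)\geq0$, $g^z\geq0$ and $N^{-1}\sum_qg^z(q)=\sigma$, Eq. (10) gives

$$
c(k)\leq c(k)+\kappa\,c(k+Q)\leq(1+\kappa)e+\nu\sigma .
$$

This replaces the nearest-neighbour correlation inequality used in Ref. [10].

We have $N^{-1}\sum_kg(k)=s$ and $N^{-1}\sum_k\hat w(k)g(k)\geq e-|\Delta|S$. Combine these two relations with the weight $E_c-E(k)$, where $E_c>0$ is a free parameter. General weights of this kind are also used in Ref. [11].

Separate the term $k=0$, discard the terms of negative weight, and apply Eq. (11) to the rest. This yields

$$
\frac{E_c}{2}m^2\geq(E_c-w_0)s+e-|\Delta|S-\frac I2\sqrt{(1+\kappa)e+\nu\sigma}-o(1), \tag{13}
$$

$$
I=\int_k\frac{(E_c-E(k))_+}{\sqrt{E(k)}} .
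$$

The momentum sum converges to $I$ because $E(k)\geq{\rm const}\,|k|^2$, as shown in Secs. C3 and D.

#### 4. Nonzero temperature

The Dyson–Lieb–Simon trace inequality [7,12] states, for operators of the form in Sec. B1, that

$$
Z(f)^2\leq Z(f^L)Z(f^R),\qquad Z(f)={\rm Tr}\,e^{-H(f)/T}.
$$

The extremal argument above gives $Z(f)\leq Z(0)$. Expanding to second order bounds the Duhamel two-point function by $(F,F)\leq T/E(k)$.

The Falk–Bruch inequality [7,12] implies

$$
\langle F^2\rangle\leq(F,F)+\tfrac12\sqrt{(F,F)\,c/T}.
$$

Thus Eq. (11) acquires the extra term $T/E(k)$, which contributes $O(T\ln N)$ to Eq. (13). The inequality $c\geq0$ also holds in Gibbs states. The variational bound on $e$ weakens by at most $T\ln(2S+1)$. Both corrections vanish when $T\ln N\to0$.

### C. The stripe array: proof of Theorem 1

#### 1. Lattice constants

Table I lists the coefficients that we need. By Eq. (6), each $\alpha_n$ in these columns is less than $1/8$ of the preceding one, and each $\rho_n(\pi/3)$ is less than $0.21$ times the preceding one. This controls the omitted terms.

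| $n$ | $\alpha_n(0)$ | $\alpha_n(\pi)$ | $\rho_n(\pi/3)$ |
|---|---|---|---|
| 1 | 2.57345 | 0.88372 | 1.57894 |
| 2 | 0.21173 | 0.00919 | 0.17679 |
| 3 | 0.02144 | 0.00011 | 0.02740 |
| 4 | 0.00230 | $<10^{-5}$ | 0.00471 |
| 5 | 0.00025 | $<10^{-5}$ | 0.00085 |
| 6 | 0.00003 | $<10^{-5}$ | 0.00016 |

**Table I.** Coefficients of Eqs. (4) and (5).

Equations (4) and (5) independently give

$$
w_0=3.8777,\qquad E(0,\pi/3)=1.6508 .
$$

We also have $\int_k\hat w=w(0)=0$ and

$$
\int_k\hat w^2=\sum_rv(r)^2<2.93 . \tag{14}
$$

In this sum, the column $r_1=0$ contributes $2\zeta(6)<2.035$. The sites with $1\leq|r_1|\leq2$ and $|r_2|\leq2$ contribute less than $0.863$. All other sites contribute less than $0.03$, using $|v|\leq2/R^3$.

#### 2. Bound on the double commutator

Take $\kappa=2/9$. The left side of Eq. (12) is concave in $\cos q_1$, so its minimum is attained at $q_1=\pi$ or $q_1=0$. By Eq. (5), its values on these two lines are, respectively,

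$$
-1.1872+0.3118\cos q_2+0.0562\cos2q_2-0.0047\cos3q_2+0.0005\cos4q_2-\cdots,
$$

$$
0.7519+2.3771\cos q_2+0.2138\cos2q_2+0.0214\cos3q_2+0.0023\cos4q_2+\cdots .
$$

The derivative of $\cos nq$ with respect to $\cos q$ is at most $n^2$ in modulus. The harmonics with $n\geq2$ therefore contribute less than $0.28$ and $1.10$ to the respective derivatives. Both functions thus increase with $\cos q_2$.

Their minima, at $q_2=\pi$, are $-1.438$ and $-1.431$ to three decimals. Equation (12) holds with $\nu=1.44$.

#### 3. Long-wavelength modes

At $k_2=0$, the $j=0$ term of Eq. (4) contributes

$$
\frac{16}{9}\sum_{n\geq1}(-1)^{n-1}\frac{1-\cos nk_1}{n^2}=\frac49k_1^2
$$

to $E$. Every other $j$ has the form (7) and contributes a nonnegative amount. Hence $E(k_1,0)\geq\frac49k_1^2$.

At $k_2=\pi/3$, write $u=u_1$ and use

$$
1-\cos2k_1=2u(2-u),\qquad 1-\cos3k_1=u(3-2u)^2,\qquad 1-\cos nk_1\leq n^2u .
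$$

Drop the positive terms with odd $n\geq5$. The even terms with $n\geq4$ satisfy $\sum n^2\rho_n<0.082$. Table I then gives

$$
E(k_1,\pi/3)-E(0,\pi/3)\geq u\,(1.036+0.024u+0.109u^2).
$$

The function $k_1^2/u$ is convex in $u$, since its power series has positive coefficients. For $|k_1|\leq1.93$, its chord gives $\frac49k_1^2\leq u\,(0.889+0.249u)$.

The difference of the two brackets is $0.147-0.225u+0.109u^2$, which has negative discriminant. Therefore $E(k_1,\pi/3)\geq1.65+\frac49k_1^2$ on this interval.

Concavity in $u_2$ interpolates between the lines $k_2=0$ and $k_2=\pi/3$:

$$
E(k)\geq\frac49k_1^2+1.65\,y^2,\qquad y=2\sin\frac{k_2}{2}, \tag{15}
$$

for $|k_1|\leq1.93$ and $|k_2|\leq\pi/3$. Outside this rectangle, monotonicity gives $E\geq1.65$.

#### 4. The infrared integral

Choose $E_c=5$ and put $\Theta(E)=(5-E)/\sqrt E$. Let $P$ be the quadratic polynomial that agrees with $\Theta$ at $E=1.65$ and is tangent to it at $E=w_0$. Its coefficients are

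$$
P(E)=0.56993+0.58131\,(w_0-E)+0.14973\,(w_0-E)^2 .
$$

The discriminant is negative, so $P>0$. The interpolation remainder is

$$
\Theta(E)-P(E)=\tfrac16\Theta'''(\xi)\,(E-1.65)(E-w_0)^2
$$

for some $\xi>0$, and $\Theta'''<0$. Thus $\Theta-P$ is nonnegative for $E\leq1.65$ and nonpositive for $E\geq1.65$.

Define $\varphi=\Theta-P$ on $(0,1.65]$ and $\varphi=0$ beyond. Then $\Theta_+\leq P+\varphi$. On $(0,1.65]$, $\varphi$ is convex and has negative slope at the right endpoint, so it is decreasing.

By Eq. (14), the polynomial part obeys

$$
\int_kP(E(k))<0.56993+0.14973\times2.93<1.009 .
$$

For the remaining part, use Eq. (15) together with

$$
dk_2=(1-y^2/4)^{-1/2}\,dy\leq(1+0.155\,y^2)\,dy,\qquad |y|\leq1 .
$$

Elliptic polar coordinates give

$$
\int_k\varphi(E(k))\leq\frac{3}{8\pi\sqrt{1.65}}\int_0^{1.65}\varphi(E)\,(1+0.047E)\,dE .
$$

Direct integration yields $\int\varphi\,dE<5.206$ and $\int E\varphi\,dE<1.089$. The right side is therefore below $0.489$, and $I<1.50$.

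Finally, insert $s=\sigma=1/4$ in Eq. (13):

$$
\frac52m^2\geq\frac{5-w_0}{4}+e-\frac34\sqrt{\frac{11}{9}e+0.36}-\frac{|\Delta|}{2}-o(1).
$$

The right side increases with $e$. At $e=w_0/8$, its first three terms sum to more than $0.033$. Hence $\liminf m^2\geq0.013-0.2|\Delta|$, which is Theorem 1. ∎

### D. The square array: proof of Theorem 2

Let $\vartheta_t(k)=\sum_{n\in\mathbb Z}(-1)^ne^{-tn^2}\cos nk$. From $|r|^{-3}=\frac{2}{\sqrt\pi}\int_0^\infty t^{1/2}e^{-t|r|^2}dt$, we obtain

$$
E(k)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\left[\vartheta_t(k_1)\vartheta_t(k_2)-\vartheta_t(0)^2\right]dt .
$$

With $z=e^{-t}$ and $u=1-\cos k$, the Jacobi triple product reads

$$
\vartheta_t(k)=\prod_{j\geq1}(1-z^{2j})\left[(1-z^{2j-1})^2+2z^{2j-1}u\right].
$$

This is a power series in $u$ with nonnegative coefficients. Its linear coefficient is $\partial_t\vartheta_t(0)$. Keeping only the linear terms in $E$ and integrating by parts gives

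$$
E(k)\geq\frac{\mathcal M}{2}(u_1+u_2),\qquad \mathcal M=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\left[1-\vartheta_t(0)^2\right]dt .
$$

The constant $\mathcal M$ is the Madelung constant of the square lattice. We need it and two other standard lattice sums, expressed through the Riemann function $\zeta$ and the Dirichlet functions $\eta_{\rm D}$ and $\beta$:

$$
\mathcal M=4\eta_{\rm D}(\tfrac12)\beta(\tfrac12)=1.6155,\qquad w_0=4\eta_{\rm D}(\tfrac32)\beta(\tfrac32)=2.6459,
$$

$$
\nu=\sum_{r\neq0}|r|^{-3}=4\zeta(\tfrac32)\beta(\tfrac32)=9.0336 .
$$

Equation (12) holds with this $\nu$ and $\kappa=0$.

Choose $E_c=\mathcal M$, and set $x_a=\sin(k_a/2)$ and $x^2=x_1^2+x_2^2$. Then $E\geq\mathcal Mx^2$. The Jacobian is controlled by $(1-x_1^2)(1-x_2^2)\geq1-x^2$, so

$$
I\leq\frac{2\sqrt{\mathcal M}}{\pi}\int_0^1\sqrt{1-x^2}\,dx=\frac{\sqrt{\mathcal M}}2 .
$$

Insert this bound in Eq. (13). The right side increases with $e$ for $e\geq w_0S^2/2$, so we may set $e=w_0S^2/2$. Substitute $s=[S(S+1)-\sigma]/2$ and use $\sqrt{e+\nu\sigma}\leq\sqrt e+\sqrt{\nu\sigma}$. With $\gamma=(w_0-\mathcal M)/2$, the result is

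$$
\frac{\mathcal M}{2}m^2\geq\frac{\mathcal M}{2}S^2-\Big(\gamma+\sqrt{\frac{\mathcal Mw_0}{32}}+|\Delta|\Big)S+\gamma\sigma-\frac{\sqrt{\mathcal M\nu\sigma}}{4}-o(1).
$$

The two terms containing $\sigma$ sum to at least $-\mathcal M\nu/(64\gamma)$. Therefore

$$
\liminf m^2\geq S^2-1.091\,S-0.549-1.239\,|\Delta|S,
$$

which implies Theorem 2. ∎
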